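# Finite-time blow-up and the sharp global existence threshold for a bulk–surface model of cell polarisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anguige and Röger proved global existence for small data in a three-dimensional bulk–surface model of active transport, and left open whether solutions can blow up. We prove global boundedness whenever $M\log(2+\|u_0\|_{L^2})$ is small, where $M$ is the total mass and $u_0$ is the initial membrane density. In a ball, and in every smooth domain of revolution that meets its axis, we prove that finite-time blow-up occurs for every mass $M>0$ and all parameter values. In these domains the logarithmic condition is optimal up to the constant.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^3$ be a bounded domain with boundary $\Gamma$ and outer normal $\nu$. Building on [HBPV], Anguige and Röger [AR] study the system

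$$
\begin{aligned}
&\partial_tV=\nabla\cdot(D\nabla V-V\nabla c),\qquad \Delta c=\alpha c &&\text{in }\Omega,\\
&D\partial_\nu V-V\partial_\nu c=k_2u-k_1V,\qquad \partial_\nu c=\beta u&&\text{on }\Gamma,\\
&\partial_tu=d\Delta_\Gamma u+k_1V-k_2u&&\text{on }\Gamma,
\end{aligned}\tag{1.1}
$$

with positive parameters. Rescaling $t$, $c$ and $(V,u)$, we assume $D=\beta=1$. The mass $M=\int_\Omega V+\int_\Gamma u$ is conserved.

Call data $(V_0,u_0)$ *admissible* if they are nonnegative, of class $C^{2,\gamma}$, and satisfy $\partial_\nu V_0=(u_0-k_1)V_0+k_2u_0$ on $\Gamma$. We use the following local theory [AR, Propositions 5, 6, 12 and Remark 4]. In a $C^{2,\gamma}$ domain, admissible data generate a unique nonnegative classical solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then both $\|V\|_{L^4(\Omega)}$ and $\|u\|_{L^4(\Gamma)}$ are unbounded.

### Previous results

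To my knowledge, the best global result for (1.1) is [AR, Theorem 7]. It gives $T_{\max}=\infty$ if $\|V_0\|_{L^p}+\|u_0\|_{L^{\max(p,2)}}$ is sufficiently small for some $p>1$. The existence of a blow-up solution is left open there.

Blow-up is known for related models in which the trace of the bulk density generates the drift directly. Calvez, Hawkins, Meunier and Voituriez [CHMV] prove it on the half-line, and on a half-space under additional assumptions on the solution. They also show that in one dimension a separate membrane species prevents blow-up. Meunier and Souplet [MS] find a critical mass, and blow-up in cylinders, for a model with spatially constant drift.

### New results

Put
$$[u_0]=\sup_{y\in\Gamma,\ \rho>0}\ \frac1\rho\int_{\Gamma\cap B(y,\rho)}u_0\ \le\ C\|u_0\|_{L^2(\Gamma)} .$$

**Theorem 1.** *Let $\Omega$ be of class $C^{2,\gamma}$. There is $\kappa_0>0$, depending only on $\Omega$ and the parameters, such that admissible data with*
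$$M\log(2+[u_0])\le\kappa_0$$
*generate a global, uniformly bounded solution.*

This contains the theorem of [AR]. It restricts only the mass of $V_0$, and it allows $\|u_0\|_{L^2}$ to be exponentially large in $1/M$.

**Theorem 2.** *Let $\Omega$ be smooth and invariant under the rotations about an axis that meets $\Gamma$. There are $m_*,C_*>0$, depending only on $\Omega$ and the parameters, with the following property. Let $(\bar V,\bar u)$ be axisymmetric admissible data. Let $0<\varepsilon\le\varepsilon_1(\bar V,\bar u)$, and let*
$$\frac{C_*}{\log\log(1/\varepsilon)}\le m_0\le m_* .$$
*Then there are axisymmetric admissible data $V_0\ge\bar V$, $u_0\ge\bar u$ with*
$$\|V_0-\bar V\|_{L^1}+\|u_0-\bar u\|_{L^1}=m_0,\qquad \|u_0-\bar u\|_{L^q}\le C_*\,\varepsilon^{2/q-1}\big(\log\tfrac1\varepsilon\big)^{1000}\quad(1\le q\le2),$$
*whose solution blows up at a time $T_{\max}\le\varepsilon^2$.*

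**Corollary 3.** *Let $\Omega$ be as in Theorem 2.*

1. *For every $M>0$, some solution of mass $M$ blows up in finite time.*
2. *For $1\le q<2$, blow-up data are dense among axisymmetric admissible data in the norm of $L^1(\Omega)\times L^q(\Gamma)$.*
3. *Let $M_c(B)$ be the infimum of the masses of blow-up solutions with $\|u_0\|_{L^2}\le B$. For all large $B$,*
$$\frac{C^{-1}}{\log B}\le M_c(B)\le\frac C{\log B}.$$

Statement 2 is an analogue of Winkler's density theorem for the Keller–Segel system [W]. Blow-up without axial symmetry is not treated here.

### The mechanism

A mass $m$ held within distance $\ell$ of a point $O\in\Gamma$ attaches to the membrane at a rate $F\approx m\,u(O)$. We see this by testing with the distance to $\Gamma$, as in the first-moment identity of [CHMV]. Surface diffusion then gives $u(t,O)\gtrsim\int F(t-s)(s+\ell^2)^{-1}ds$. Over a time $r^2$ this loop has gain $m\log(r/\ell)$, which can be large even when $m$ is small.

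The difficulty is to show that the mass neither escapes nor is used up by attachment. Section 5 excludes escape. Sections 6 and 7 exclude exhaustion.

Throughout, $C$, $\kappa$ and the constants in $\lesssim,\gtrsim,\asymp$ are positive and *universal*: they depend only on $\Omega$ and the parameters.

## 2. Linear estimates and proof of Theorem 1

Write $f=k_1V|_\Gamma$ and $\mathcal L=\partial_t+\Delta+\nabla c\cdot\nabla$. Integration by parts gives
$$\frac d{dt}\int_\Omega V\varphi=\int_\Omega V\mathcal L\varphi-\int_\Gamma V\partial_\nu\varphi+\int_\Gamma(k_2u-f)\varphi .\tag{2.1}$$

Let $\mathsf S:u\mapsto c$ be the solution operator of the elliptic problem. Its kernel satisfies
$$\mathsf S(X,Y)=\frac1{2\pi|X-Y|}+O(|X-Y|^{-1/2}),\qquad X\in\overline\Omega,\ Y\in\Gamma.\tag{2.2}$$
Indeed, let $\mathsf S_0$ be the single layer operator with kernel $e^{-\sqrt\alpha|X-Y|}/(2\pi|X-Y|)$. The jump relation gives $\mathsf S_0=\mathsf S(I+\mathsf K)$, where $\mathsf K$ has kernel $O(|X-Y|^{-1})$. Hence $\mathsf S=\mathsf S_0(I-\mathsf K+\mathsf K^2)-\mathsf S\mathsf K^3$. The kernel of $\mathsf S_0\mathsf K$ is at most logarithmically singular. The kernels of $\mathsf S_0\mathsf K^2$ and $\mathsf K^3$ are bounded, and $\mathsf S$ is bounded on $L^\infty$ by the maximum principle. This proves (2.2).

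Let $p_s$ be the kernel of $e^{s(d\Delta_\Gamma-k_2)}$, and set $K_s(\cdot,y)=\mathsf Sp_s(\cdot,y)$. By Duhamel's formula,
$$c(t,X)=\int_\Gamma K_t(X,y)u_0(y)\,dS+\int_0^t\!\!\int_\Gamma K_{t-\sigma}(X,y)f(\sigma,y)\,dS\,d\sigma.\tag{2.3}$$
We write $s=t-\sigma$, $\hat s=\min(s,1)$ and $\delta^2=|X-y|^2+\hat s$.

**Lemma 2.1.** *We have $|\nabla_XK_s|\lesssim e^{-k_2s}\delta^{-2}$. If $\Gamma$ is smooth and $s\le1$, then $|\nabla_X^jK_s|\lesssim\delta^{-1-j}$ for $j\le4$.*

*Proof.* For $s\le1$ we use the standard Gaussian bounds
$$|\nabla_Y^jp_s(Y,y)|\lesssim s^{-1-j/2}e^{-\kappa|Y-y|^2/s}.$$
The first assertion needs only $j\le1$. With (2.2) these bounds give $K_s\lesssim\delta^{-1}$. On $\Gamma\cap B(X,\delta/4)$ they give $|\nabla^jp_s|\lesssim\delta^{-2-j}$. Now apply local Schauder estimates for the Neumann problem at scale $\delta$. For $s\ge1$, use $\|p_s\|_{C^1}\lesssim e^{-k_2s}$. ∎

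**Lemma 2.2.** *Let $\ell\le1$, and suppose $|\nabla c|\le1/\ell$ on $Q=((t-\ell^2)_+,t]\times(\overline\Omega\cap B(X,\ell))$. Then*
$$V(t,X)\lesssim\ell^{-5}\iint_QV+1+\mathbf 1_{\{t<\ell^2\}}\sup_{B(X,\ell)}V_0 .$$

*Proof.* Rescale $Q$ to unit size. Then $V$ solves a divergence-form equation with drift bounded by $1$, in a uniformly Lipschitz domain. Its conormal influx is at most $\ell k_2u=\ell k_2\partial_\nu c\le k_2$. The claim is the De Giorgi–Moser local maximum estimate for such problems, in its $L^1$ form; see [L, Chapter VI]. ∎

**Lemma 2.3.** *Let $\lambda(\sigma)=\min(\sqrt{\sigma-\tau}/A,\ell)$, with $A\ge1\ge\ell$, and let $U\subset\Gamma$. Suppose that for $\tau<\sigma\le t$ we have $\|\nabla c(\sigma)\|_\infty\le1/\lambda(\sigma)$, and $V(\sigma)$ has mass at most $m$ within distance $\ell$ of $U$. Then $\|f(\sigma)\|_{L^2(U)}\lesssim1+m\lambda(\sigma)^{-2}$, and for every $X$*
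$$\int_\tau^t\!\!\int_Ue^{-k_2s}\delta^{-2}f\ \lesssim\ 1+\frac m{\lambda(t)}\log\Big(2+\frac{\min(t-\tau,1)}{\lambda(t)^2}\Big).$$

*Proof.* Apply Lemma 2.2 with radius $\lambda(\sigma)/2$. It gives $f\le f_1+C$ on $U$, where $\|f_1\|_\infty\lesssim m\lambda^{-3}$ and, by Fubini, $\|f_1\|_1\lesssim m\lambda^{-1}$. Hence $\|f_1\|_2\lesssim m\lambda^{-2}$.

Since $\|\delta^{-2}\|_{L^2(\Gamma)}\lesssim\hat s^{-1/2}$, the constant contributes $O(1)$. The term $f_1$ contributes at most
$$C\int_\tau^t\frac{m\,e^{-k_2s}}{\lambda(\sigma)}\min\Big(\frac1{\hat s},\frac1{\lambda(\sigma)\sqrt{\hat s}}\Big)d\sigma .$$
For $s\le(t-\tau)/2$ we have $\lambda(\sigma)\asymp\lambda(t)$, and this range gives the logarithm. In the remaining range, $e^{-k_2s}/\hat s\lesssim(t-\tau)^{-1}$ and $\lambda(t)/\lambda(\sigma)\le\sqrt{(t-\tau)/(\sigma-\tau)}$. That range contributes $O(m/\lambda(t))$. ∎

**Proof of Theorem 1.** Let $A=A_0(2+[u_0])$ and $\lambda(t)=\min(\sqrt t/A,\ell)$. The bound $\lambda(t)\|\nabla c(t)\|_\infty\le1$ holds for small $t$.

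By Lemma 2.1 and a dyadic decomposition, the gradient of the first term in (2.3) is $O([u_0]/\sqrt t)$. As long as the bound holds, Lemma 2.3 with $U=\Gamma$ therefore gives
$$\lambda(t)\|\nabla c(t)\|_\infty\le C\big(A_0^{-1}+\ell+M\log(A/\ell)\big).$$
Choose $A_0$ large, $\ell$ small, and then $\kappa_0$ small, so that the right side is at most $1/2$. The bound then persists up to $T_{\max}$. It controls $u=\partial_\nu c$, and it controls $V$ by Lemma 2.2. ∎

## 3. The kernel near a pole

From now on $\Omega$ is as in Theorem 2, and $O\in\Gamma$ lies on the axis. Near $O$ we use Fermi coordinates $X=(x,z)$. Here $z$ is the distance to $\Gamma$, and $x\in\mathbb R^2$ is a geodesic normal coordinate on $\Gamma$ centred at $O$. Rotations act linearly on $x$, the metric is $I+O(|X|)$, and $\partial_\nu=-\partial_z$.

Lengths and products such as $|X-y|$ and $x\cdot y$ now refer to these coordinates. We identify a boundary point $y$ with $(y,0)$, and put
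$$\omega^2=|X|^2+|y|^2+s.$$

The flat analogue of $K_s$ is the convolution, in $x$, of $1/(2\pi|X|)$ with the planar heat kernel:
$$E_s(X)=\int_0^\infty\frac{2e^{-z^2/4\tau}}{\sqrt{4\pi\tau}}\ \frac{e^{-|x|^2/4(\tau+sd)}}{4\pi(\tau+sd)}\,d\tau .$$
Write $-\nabla_xE_s=x\,a_s$ and $-\partial_zE_s=b_s$. Differentiation under the integral gives
$$a_s\asymp(|X|^2+s)^{-3/2},\qquad\Big|\frac{\partial a_s}{\partial|x|^2}\Big|\lesssim(|X|^2+s)^{-5/2},\qquad b_s\ge z\,a_s.\tag{3.1}$$
As in Lemma 2.1, $|\partial^jE_s(X-y)|\lesssim\delta^{-1-j}$ for $s\le 1$.

**Lemma 3.1.** *If $\omega$ is sufficiently small, then*
$$|\partial_X^j(K_s(X,y)-E_s(X-y))|\lesssim\omega^{1/4}\delta^{-1-j}\qquad(j=1,2).$$
*Moreover $-\partial_zK_s\ge0$, and $-\partial_zK_s\gtrsim1/s$ when $|X-y|^2\le100s$.*

*Proof.* The heat kernel parametrix [C, Chapter VI] gives
$$p_s(Y,y)=(4\pi sd)^{-1}e^{-\operatorname{dist}(Y,y)^2/4sd}+O(1).$$
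Insert this and (2.2) into $K_s=\mathsf Sp_s$. Replacing distances and area by their coordinate values causes an error $O(\omega/\delta)$. Thus
$$|K_s-E_s|\lesssim\omega/\delta+\delta^{-1/2}\lesssim\omega^{1/2}/\delta.$$
Interpolation with the bounds on fourth derivatives, at scale $\delta$, proves the first claim.

The function $b_s$ is the Poisson extension of a Gaussian, and is homogeneous of degree $-2$ in $(X,\sqrt s)$. With its derivatives it extends continuously to $s=0$, $X\ne0$, where $b_0=z/(2\pi|X|^3)$. It vanishes only where $z=s=0$.

By compactness there is $\theta\in(0,1/10)$ such that $\partial_zb_s(X-y)\gtrsim\delta^{-3}$ in the region $\max(z,\sqrt s)\le\theta|x-y|$, and $b_s(X-y)\gtrsim\delta^{-2}$ outside it. By the first claim, $-\partial_zK_s$ has the same two properties. In the first region it therefore increases in $z$ from its boundary value $p_s\ge0$. ∎

Let $\langle\cdot\rangle$ denote the average over rotations of $y$. If $\phi\in[-\pi,\pi]$ is the angle between $x$ and $y$, then $|X-y|^2\gtrsim(|X|^2+|y|^2)\phi^2$. Hence
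$$\langle\delta^{-2}\rangle\lesssim s^{-1/2}\omega^{-1}.\tag{3.2}$$
The inward drift generated by a ring of sources is measured by
$$H=-|X|^{-2}\langle X\cdot\partial E_s(X-y)\rangle.$$

**Lemma 3.2.** *There is a universal $\eta\in(0,1/10)$ such that, for $s\le1$:*

1. *$H\ge0$ if $|y|\le|X|$;*
2. *$H\ge-Cs^{-1/2}\omega^{-2}$ always;*
3. *$H\gtrsim\omega^{-3}$ if $|y|^2\le|X|^2+2\eta s$.*

*Proof.* By (3.1),
$$|X|^2H\ge\langle(|X|^2-x\cdot y)\,a_s(X-y)\rangle.$$
This proves 1.

Suppose $|y|\ge2|X|$ or $s\ge|X|^2$. Then $\delta\asymp\omega$ on the ring. Pairing $y$ with $-y$ and using (3.1) gives $|\langle(x\cdot y)a_s(X-y)\rangle|\lesssim|X|^2|y|^2\omega^{-5}$. Therefore
$$H\ge\kappa\omega^{-3}-C|y|^2\omega^{-5}.\tag{3.3}$$
This gives 2 in this case. In the remaining case $\omega\asymp|X|$, and 2 follows from (3.2).

If $s\ge A|X|^2$, with $A$ a large universal constant and $\eta$ small, then 3 follows from (3.3). If $s\le A|X|^2$, the hypothesis of 3 gives $\omega\asymp|X|$ and
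$$2(|X|^2-x\cdot y)=|X-y|^2+|X|^2-|y|^2\ge|X-y|^2-2\eta s.$$
The half of the ring where $x\cdot y\le0$ gives $\langle|X-y|^2a_s\rangle\gtrsim1/|X|$. By (3.2), $\langle sa_s\rangle\lesssim1/|X|$. So 3 holds for small $\eta$. ∎

## 4. The data, and bounds away from the pole

We will fix $m_*$ as a small universal constant, and then take $\varepsilon$ small depending on $m_*$ and $(\bar V,\bar u)$. Implicit constants do not depend on these choices. Constants $\bar C$ may depend on $(\bar V,\bar u)$. Set
$$N_0=\big(\log\tfrac1\varepsilon\big)^{1000},\qquad\rho_0=\varepsilon^{1/10},\qquad w=\varepsilon N_0\,p_{\varepsilon^2}(\cdot,O),\qquad u_0=\bar u+w.$$

Fix $0\le\zeta_0\in C_c^\infty([0,1))$ with $\zeta_0(0)=1$ and $\zeta_0'(0)=-1$. Let
$$V_0=\bar V+\Phi+h\,\zeta_0(z/\tau),\qquad h=\frac{\tau w(\bar V+k_2)}{1-\tau(u_0-k_1)}\ \text{ on }\Gamma,$$
where $h$ is extended constantly along normals. Take $\tau>0$ so small that the last term of $V_0$ lies in $[0,\varepsilon]$. Take $\Phi\ge0$ smooth, axisymmetric and supported in $\{|X|\le\varepsilon,\ z\ge\varepsilon/2\}$, normalised so that the total added mass is $m_0$. Then $\int\Phi\ge m_0/2$.

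The choice of $h$ gives the compatibility condition. The Gaussian bound gives the $L^q$ estimate in Theorem 2. By uniqueness, the solution is axisymmetric.

We work on $[0,T]$, where $T\le\varepsilon^2$ and $T<T_{\max}$. Define the measure of *sources* $(\sigma,y)$ by
$$\mu=\varepsilon N_0\,\delta_{(-\varepsilon^2,O)}+f\,\mathbf 1_{\{\sigma\ge0,\ |y|\le\rho_0\}}\,dS\,d\sigma,$$
and let $\mu_t$ be its restriction to $\sigma\le t$. Then (2.3) reads
$$c(t,X)=\int K_s(X,y)\,d\mu_t+c^\flat(t,X),$$
where $c^\flat$ is generated by $\bar u$ and by $f$ outside $\{|y|\le\rho_0\}$. Put
$$F_\rho(t)=\int_{\rho\le|y|\le\rho_0}f,\qquad F=F_0,\qquad G(t,\rho)=\int\frac{d\mu_t}{\rho^2+|y|^2+s},\qquad\hat G=G+\frac1\rho .$$
As $\rho$ increases, $G$ decreases and $\rho^2G$ increases. Comparing denominators gives
$$G(\sigma,\rho')\lesssim(1+\rho/\rho')^2\,G(t,\rho)\qquad\text{if }0\le t-\sigma\lesssim\rho^2,\tag{4.1}$$
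and the same holds for $\hat G$. Let $\varrho(X)=\min(|X|,\rho_0)$, with $\varrho=\rho_0$ outside the chart.

**Lemma 4.1.** *On $[0,T]$,*
$$|\nabla c(t,X)|\lesssim\hat G(t,\varrho(X)),\qquad F_\rho(t)\lesssim m_*\hat G(t,\rho),\qquad\int_{|X|\le2\rho_0}V\le2m_*,\qquad|\nabla c^\flat|\le\rho_0^{-1}.$$

*Proof.* Assume that $|\nabla c|\le A\hat G(t,\varrho)$ up to some time, where $A\ge1$ is a universal constant to be chosen. Note that $\hat G(t,\rho_0)\le\bar C\rho_0^{-2}$.

Test (2.1) with a radial cutoff between $2\rho_0$ and $3\rho_0$. This gives
$$\int_{|X|\le2\rho_0}V\le m_0+\bar C\rho_0^3+\bar CA\varepsilon^2\rho_0^{-3}\le2m_* .$$

For $y\in\Gamma$ and $\rho\le\varrho(y)$, (4.1) lets us apply Lemma 2.2 at $(t,y)$ with $\ell=\kappa/(A\hat G(t,\rho))\le\kappa\rho$. For small $\kappa$, the ball $B(y,\ell)$ misses the support of $\Phi$. Thus
$$f(t,y)\le C\ell^{-5}\iint_QV+\bar C.$$
Integration over $\rho\le|y|\le\rho_0$ gives $F_\rho\le CAm_*\hat G(t,\rho)$. Where $\varrho(y)=\rho_0$, we get $f\le\bar CA^3\rho_0^{-6}$. Consequently
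$$|\nabla c^\flat|\le\bar C+\bar CA^3\rho_0^{-6}\varepsilon\le\rho_0^{-1}.$$

It remains to estimate $\int\delta^{-2}d\mu_t$. Outside $\{|X|\le2\rho_0\}$ it is $O(G(t,\rho_0))$. For $\rho=|X|\le2\rho_0$, define the near region
$$\mathcal R=\{\rho/2\le|y|\le2\rho,\ s\le\rho^2\}.$$
Off $\mathcal R$ we have $\delta\gtrsim\omega$, so that part is $O(G(t,\rho))$. By axial symmetry, (3.2) and (4.1),
$$\int_{\mathcal R}\delta^{-2}d\mu_t\lesssim\int_0^{\min(t,\rho^2)}\frac{F_{\rho/2}(t-s)}{\rho\sqrt s}\,ds\lesssim Am_*\hat G(t,\rho).\tag{4.2}$$

Hence $|\nabla c|\le C_1(1+Am_*)\hat G(t,\varrho)$. At $t=0$ this holds without the assumption. Choose $A=4C_1$ and $m_*\le1/A$. The bound improves by a factor $2$, and continuity in time completes the proof. ∎

Consider the following hypothesis, which says that little mass attaches:
$$\int_IF\,dt\le|I|^{3/8}\quad\text{for every interval }I\subset[0,T].\tag{H}$$
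We prove (H) in Section 7. Since $\varepsilon N_0\le\varepsilon^{3/4}$, it implies
$$\mu_t\{s\le h\}\le2h^{3/8}\quad(h>0),\qquad G(t,\rho)\le3\rho^{-5/4}.\tag{4.3}$$

**Lemma 4.2.** *Assume (H), and let $W=-\frac12\nabla c\cdot\nabla|X|^2$. For $0<|X|\le2\varepsilon$,*
$$W\ge|X|^2\int H\,d\mu_t-C,\qquad-\partial_zc\ge\kappa\int_{|X-y|^2\le100s}\frac{d\mu_t}s-\frac1{\rho_0}.$$

*Proof.* The second bound follows from Lemmas 3.1 and 4.1.

For the first, let $\rho=|X|$. The metric and $c^\flat$ cause an error $O(\rho^2|\nabla c|+\rho/\rho_0)=O(1)$. By Lemma 3.1, (4.2) and (4.3), replacing $K_s$ by $E_s$ causes an error at most
$$C\rho\int\omega^{1/4}\delta^{-2}d\mu_t\lesssim\rho\int(\rho^2+s)^{-7/8}d\mu_t+\rho^{5/4}\hat G(t,\rho)\lesssim1 .\qquad∎$$

## 5. Trapping and amplification

In Sections 5 and 6 we fix $T$ and assume (H). For $t<T$ define
$$r(t)=\sqrt{T-t},\qquad\Lambda(\sigma,y)^2=|y|^2+r(\sigma)^2,$$
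$$g(t)=G(t,r(t))=\int\Lambda^{-2}d\mu_t,\qquad n(t)=r(t)g(t).$$
The function $g$ is continuous and nondecreasing on $[0,T)$. The scale-invariant quantity $n(t)$ measures the strength of the drift at scale $r(t)$. Call a time $t$ *active* if
$$\mu_t\{\Lambda\le10r(t)\}\ge\tfrac1{10}r(t)^2g(t).$$

**Proposition 5.1.** *Let $0\le t_0<t_1<T$, with $t_0$ active, and put $r_0=r(t_0)$. Suppose that*
$$n\ge N\ \text{ on }[t_0,t_1],\qquad P:=N^{1/300}\ge\log^2\frac1{r(t_1)},\qquad\int_{|X|\le r_0}V(t_0)\ge m\ge\frac1P .$$

*(a) For $t_0+\eta r_0^2\le t\le t_1$, $V(t)$ has mass at least $m/2$ in $\{|X|\le2r(t)/(\eta P)\}$.*

*(b) If $r(t_1)\le r_0/2$, then $m\log N\le C_0$, with $C_0$ universal.*

*Proof.* Since $P\ge\log^2(1/\varepsilon)$, we may take $P$ as large as needed. Define a barrier $R$ by $R(\sigma)=\eta r(\sigma)$ for $\sigma\le t_0$, and by
$$R(\sigma)^2=\max\{r(\sigma)^2/P^2,\ \eta^2r_0^2-\eta(\sigma-t_0)\}\qquad\text{for }\sigma\ge t_0 .$$
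Then $r/P\le R\le\eta r$ and $-\eta\le(R^2)'\le0$. Also $R=r/P$ after time $t_0+\eta r_0^2$. Call a source *inner* if $|y|\le R(\sigma)$, and *outer* otherwise.

Put $\vartheta=P^{-16}$. We claim that for all $\sigma\in[t_0,t_1]$,
$$W(\sigma,X)\ge N^{1/2}\qquad\text{whenever }(1-\vartheta)R(\sigma)^2\le|X|^2\le4r_0^2.\tag{5.1}$$
Fix $t\in[t_0,t_1]$ and assume (5.1) for $t_0\le\sigma<t$. This assumption is empty if $t=t_0$. Steps 1–4 prove (5.1) at time $t$ with $2N^{1/2}$ in place of $N^{1/2}$. The claim then follows by continuity.

For $r(t)\le\rho\le r_0$, comparison with the time $T-\rho^2$ gives
$$\rho\,G(t,\rho)\ge N/2,\qquad\text{and hence}\qquad\hat G(t,\rho)\le2G(t,\rho).\tag{5.2}$$

**Step 1: cutoffs.** Let $\psi(0)=0$, with $\psi'(\xi)=\frac{15}{16}\xi^2(2-\xi)^2$ on $[0,2]$ and $\psi'=0$ elsewhere. Then $\psi=1$ on $[2,\infty)$, and $|\psi''|^2\lesssim\psi'$.

Let $q$ and $\rho^2$ be functions of time with universal Lipschitz constants, such that $(1-\vartheta)R^2\le q\le\rho^2\le r_0^2$. Set
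$$\xi=\frac{|X|^2-q}{\rho^2},\qquad\chi=1-\psi(\xi).$$
When $q=\rho^2$ we write $\chi_\rho$. This function equals $1$ for $|X|\le\rho$ and vanishes for $|X|\ge\sqrt3\rho$.

Inequality (5.1) applies where $0<\xi<2$, so
$$\rho^2\mathcal L\chi\ge(2N^{1/2}-C)\psi'-C\sqrt{\psi'}\ge N^{1/2}\psi'-CN^{-1/2}.\tag{5.3}$$
Since $\partial_\nu\chi=0$, (2.1) gives
$$\frac d{d\sigma}\int V\chi\ge\int V\mathcal L\chi-F.\tag{5.4}$$

Let $I\subset[t_0,t]$ be an interval on which $\rho\asymp\rho_1$, with $|I|\lesssim\rho_1^2$. By (5.4), Lemma 4.1 and (H), we have $\int_I\int V\mathcal L\chi\lesssim1$. With (5.3), this yields
$$\int_I\!\int V|\mathcal L\chi|\lesssim1,\qquad\int_I\!\int V\psi'(\xi)\lesssim N^{-1/2}\rho_1^2.\tag{5.5}$$

For any cutoff $\zeta$ supported in the chart, (2.1) with $\varphi=z\zeta$ gives
$$\int_\Gamma V\zeta=\frac d{d\sigma}\int Vz\zeta-\int V\big(\zeta\,\partial_zc+\zeta\Delta z+2\partial_z\zeta+z\mathcal L\zeta\big).\tag{5.6}$$
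Taking $\zeta=\chi$ and using (5.5), we get
$$\int_I\!\int_\Gamma f\chi=k_1\int_I\!\int V\chi\,(-\partial_zc)+O(\rho_1).\tag{5.7}$$

Finally let $S=R/\eta$, so that $S(t_0)=r_0$ and $r/P\le S\le r$. Then $\int_{t_0}^tS^{-2}\le P^3$. By (4.3), $N\le3r_0^{-1/4}$, so $\int_{t_0}^tF\le r_0^{3/4}\lesssim N^{-3}$. Hence (5.3) and (5.4) give
$$\int V(\sigma)\chi_S\ge m-CP^3N^{-1/2}-CN^{-3}\ge m/2\qquad(t_0\le\sigma\le t).\tag{5.8}$$
Once (5.1) is established, this proves (a).

**Step 2: outer sources are weak.** Let $\Sigma_\rho$ be the set of outer sources with $\sigma\le t$ and $\rho/2<\Lambda\le\rho$. It is empty if $\rho<r(t)$. We show that
$$\frac{\mu(\Sigma_\rho)}\rho\le\int_{\Sigma_\rho}\frac{d\mu}{\sqrt s}\lesssim\begin{cases}P^{-20}\rho\,G(t,\rho),&r(t)\le\rho\le r_0,\\ m_*\,\rho\,G(t,r_0),&\rho\ge2r_0.\end{cases}\tag{5.9}$$
The left inequality holds because $s\le\rho^2$ on $\Sigma_\rho$.

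Let $\rho\ge2r_0$. Then $|y|\gtrsim\rho$ on $\Sigma_\rho$. For $\sigma\le t_0$ this follows from $|y|>\eta r(\sigma)$. For $\sigma>t_0$ we have both $|y|^2>\sigma-t_0$ and $|y|^2>\eta^2r_0^2-\eta(\sigma-t_0)$, so $|y|\gtrsim r_0\ge r(\sigma)$. Lemma 4.1 and (4.1) give $F_{\kappa\rho}(\sigma)\lesssim m_*G(t,r_0)$ for $s\le\rho^2$. This proves the second case.

Now let $r(t)\le\rho\le r_0$. Use Step 1 with this constant $\rho$, with $q=(1-\vartheta)R^2$ and with $I=[T-\rho^2,t]$. Apply (5.6) to $\zeta=\psi'(\xi)^3$. The bracket there is $O\big(\psi'^2(|\nabla c|+1/\rho)\big)$. On its support,
$$\psi'\lesssim\xi\le|X|^2/\rho^2,\qquad|\nabla c|\lesssim(\rho/|X|)^2G(t,\rho).$$
So the bracket is $O(\psi'G(t,\rho))$. By (5.5) and (5.2),
$$\int_I\!\int_\Gamma f\zeta\lesssim\rho+N^{-1/2}\rho^2G(t,\rho)\lesssim P^{-150}\rho^2G(t,\rho).$$

On $\Sigma_\rho$ we have $|y|\gtrsim\rho/P$ and $1\ge\xi\ge\vartheta|y|^2/\rho^2\gtrsim P^{-18}$. Hence $\zeta\gtrsim P^{-108}$ there, and
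$$\mu(\Sigma_\rho)\lesssim P^{-42}\rho^2G(t,\rho).$$
Also $F_{\kappa\rho/P}\lesssim P^2G(t,\rho)$ on $I$. Use this bound for $\sqrt s\le P^{-22}\rho$, and the bound on $\mu(\Sigma_\rho)$ for larger $s$. This proves (5.9).

We decompose the outer sources into the shells $\Sigma_{2^jr_0}$, $j\in\mathbb Z$. At most $P$ of those with $j\le0$ are nonempty.

**Step 3: inner sources are strong.** Let $A(\rho)$ be the $\mu_t$-measure of the inner sources with $\Lambda\le40\rho$. We show that
$$A(r_0/4)\gtrsim r_0^2G(t,r_0),\qquad A(\rho)\gtrsim P^{-1}\rho^2G(t,\rho)\quad\text{for }r(t)\le\rho\le r_0.\tag{5.10}$$

Activity of $t_0$ and the bound on $F_{r_0}$ give
$$r_0^2G(t,r_0)\le r_0^2g(t_0)+\mu_t\{\sigma>t_0\}\lesssim\mu_t\{\Lambda\le10r_0\}+m_*r_0^2G(t,r_0).$$
By (5.9), the outer part of $\{\Lambda\le10r_0\}$ has measure $\lesssim(m_*+P^{-19})r_0^2G(t,r_0)$. For small $m_*$ we can absorb these errors. This proves the first inequality in (5.10), and the second for $\rho\ge r_0/4$.

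Let $r(t)\le\rho\le r_0/4$, and put
$$J=\int_{\text{inner},\ \Lambda>40\rho}\Lambda^{-2}d\mu_t.$$
The denominator in $G(t,\rho)$ is at least $\max(\rho,\Lambda)^2$. We split $G(t,\rho)$ into three parts.

- Inner sources contribute at most $\rho^{-2}A(\rho)+J$.
- Outer sources with $\Lambda>r_0$ contribute $\lesssim G(t,r_0)\lesssim r_0^{-2}A(r_0/4)\lesssim\rho^{-2}A(\rho)+J$.
- The remaining outer sources contribute $\lesssim P^{-19}G(t,\rho)$, by (5.9).

Therefore
$$G(t,\rho)\lesssim\rho^{-2}A(\rho)+J.\tag{5.11}$$

Now let $I=\{\sigma:\rho\le r(\sigma)\le2\rho\}\subset[t_0,t]$. Take $\sigma\in I$ and $X\in\operatorname{supp}\chi_{2\rho}$. Every source $(\sigma',y)$ counted in $J$ satisfies $\Lambda^2/5\le\sigma-\sigma'\le\Lambda^2$ and $|X-y|\le\Lambda$. Lemma 4.2 thus gives $-\partial_zc(\sigma,X)\ge\kappa J-\rho_0^{-1}$. Since $\chi_{2\rho}\ge\chi_S$ on $I$, (5.7) and (5.8) yield
$$\int_I\!\int_\Gamma f\chi_{2\rho}\ge\kappa m\rho^2J-C\rho .$$

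The sources on the left have $\rho\le\Lambda\le4\rho$. By (5.9), the left side is at most $A(\rho)+CP^{-20}\rho^2G(t,\rho)$. Together with (5.11) and (5.2), this gives
$$m\rho^2G(t,\rho)\lesssim A(\rho)+P^{-20}\rho^2G(t,\rho).$$
Since $m\ge1/P$, (5.10) follows.

**Step 4: the drift points inward.** Let $X$ be as in (5.1) at time $t$, and put $\rho=\min(\Lambda(t,X),r_0)$. Then $r(t)\le\rho\le r_0$ and $\rho/P\lesssim|X|\le2\rho$. We bound $\int H\,d\mu_t$ from below using Lemma 3.2.

An inner source satisfies
$$|y|^2\le R(t)^2+\eta s\le|X|^2+\vartheta R(t)^2+\eta s.$$
So $H\gtrsim\omega^{-3}$ for inner sources, except possibly when $|y|>|X|$ and $s<\vartheta R(t)^2/\eta$. On this exceptional set $H\ge\kappa\omega^{-3}-Cs^{-1/2}|X|^{-2}$, and $F_{|X|}\lesssim P^2G(t,\rho)$. The resulting error is at most
$$C\sqrt\vartheta\,|X|^{-1}P^2G(t,\rho)\lesssim P^{-5}G(t,\rho)/\rho .$$
By (5.10), the main term satisfies
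$$\int_{\rm inner}\omega^{-3}d\mu_t\gtrsim\frac{A(\rho)}{\rho^3}+\frac{A(r_0)}{r_0^3}\gtrsim\frac{G(t,\rho)}{P\rho}+\frac{G(t,r_0)}{r_0}.$$

A shell $\Sigma_{\rho'}$ can contribute negatively only if $\rho'\ge|X|$. If $\rho'\le r_0$, then $\omega\gtrsim\rho'/P$ on it. By (5.9), the total error from these shells is at most
$$C\sum_{\rho'\ge|X|}P^{-18}\,\frac{G(t,\rho')}{\rho'}\lesssim P^{-15}\,\frac{G(t,\rho)}\rho .$$
If $\rho'\ge2r_0$, then $\omega\gtrsim\rho'$. The total error from these shells is $\lesssim m_*G(t,r_0)/r_0$.

For small $m_*$ and large $P$, the main term absorbs all three errors. Lemma 4.2 and (5.2) now give
$$W(t,X)\ge\kappa|X|^2\,\frac{G(t,\rho)}{P\rho}-C\ge\kappa NP^{-3}-C\ge2N^{1/2}.$$
This proves (5.1), and with it (a).

**Step 5: amplification.** Assume $r(t_1)\le r_0/2$, and put $\ell=r_0/(\eta P)$. In the time window $0.5r_0\le r\le0.9r_0$ we have $\ell/2\le S\le\ell$. This window contains consecutive intervals $I_0,\dots,I_{j_*}$ of length $\ell^2$, with $j_*\gtrsim P^2$. Put
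$$e_j=\int_{I_j}\!\int_\Gamma f\chi_S.$$

Apply the second bound of Lemma 4.2 on $\operatorname{supp}\chi_S$ at a time in $I_j$. We keep two disjoint groups of sources.

- The inner sources with $\sigma\le t_0$ and $\Lambda\le10r_0$ have measure $\gtrsim Nr_0$, by (5.10) at time $t_0$. They satisfy $0.19r_0^2\le s\le100r_0^2$ and $|X-y|\le2r_0$.
- The sources counted in $e_{j-k}$, for $k\ge2$, satisfy $\ell^2\le s\le(k+1)\ell^2$ and $|X-y|\le4\ell$.

By (5.7) and (5.8), and since $mN\ell/r_0\gtrsim NP^{-2}$ is large,
$$e_j\ge\kappa m\Big(\frac{N\ell^2}{r_0}+\sum_{k=2}^j\frac{e_{j-k}}k\Big)-C\ell\ \ge\ \ell+\kappa m\sum_{k=2}^j\frac{e_{j-k}}k .$$

Let $p=\lfloor P\rfloor$, and suppose $\kappa m\sum_{k=2}^pk^{-1}\ge2$. Induction gives $e_j\ge2^{\lfloor j/p\rfloor}\ell$. Since $j_*/p\gtrsim P\ge\log^2(1/r_0)$, we get $e_{j_*}>1$, contradicting (H). Hence $m\log P\lesssim1$, which is (b). ∎

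## 6. Growth requires mass

**Proposition 6.1.** *Let $0\le t_1<t_2<t_3<T$ satisfy*
$$g(t_2)=2g(t_1),\qquad g(t_3)=3g(t_1),\qquad r(t_3)\ge r(t_1)/3,\qquad N:=n(t_1)\ge N_0.$$
*Then there is an active time $t_0\in[t_2,t_3]$ with*
$$\int_{|X|\le r(t_0)}V(t_0)\ge m:=(\log N)^{-2}.$$

*Proof.* Write $r=r(t_3)$ and $g=g(t_1)\asymp N/r$. Then $t_3-t_1\le8r^2$, and $r\lesssim N^{-4}$ by (4.3).

Let $\mu'$ be the restriction of $\mu_{t_3}$ to $\{|y|\le r/4,\ \sigma\ge t_3-20r^2\}$. Its total mass is $O(r^2g)$. For $t\ge0$ in $[t_3-10r^2,t_3]$ we have $G(t,r)\lesssim g$, and
$$F_{r/8}(t)\lesssim m_*g,\qquad|\nabla c(t,X)|\lesssim g+\mathbf 1_{\{|X|\le r/8\}}\int_{\sigma<t}\delta^{-2}d\mu'.\tag{6.1}$$
The first bound, and the second outside $\{|X|\le r/8\}$, follow from Lemma 4.1. For $|X|\le r/8$, the sources omitted from $\mu'$ have $\delta^2\gtrsim r^2+|y|^2+s$, so they contribute $O(g)$.

**Activity.** Since $g(t_2)-g(t_1)=g$, we have $\mu\{t_1<\sigma\le t_2\}\ge r(t_2)^2g$. By (6.1), at least half of this measure lies in $|y|\le r$, where $\Lambda\le10r$. Since $g(t)\le3g$ on $[t_2,t_3]$, every time in this interval is active.

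Suppose, for a contradiction, that $\int_{|X|\le r}V<m$ throughout $[t_2,t_3]$.

**A good starting time.** Let $t_-=(t_2-r^2/N^2)_+$. Take a radial cutoff $\zeta$ equal to $1$ on $|X|\le r/2$ and supported in $|X|\le r$. By (6.1), $|\mathcal L\zeta|\lesssim N/r^2$. So (2.1) and (H) give
$$\int_{|X|\le r/2}V(t)\le m+C/N\le2m\qquad(t_-\le t\le t_3).\tag{6.2}$$
There is a time $\tau\in[t_-,t_2]$ with
$$\int_{\sigma<\tau}(\tau-\sigma)^{-3/4}d\mu'\lesssim N^3r^{-1/2}.\tag{6.3}$$
If $t_-=0$, take $\tau=0$; the integral is then at most $N_0\varepsilon^{-1/2}$. Otherwise, by Fubini, the mean of the integral over $\tau\in[t_-,t_2]$ is $\lesssim(r^2/N^2)^{-3/4}r^2g\lesssim N^3r^{-1/2}$.

**A polynomial bound.** Put $\ell=r/N^8$ and $\lambda(t)=\min(\sqrt{t-\tau},\ell)$. We claim that
$$\lambda(t)\|\nabla c(t)\|_\infty\le1\qquad\text{on }(\tau,t_3].$$
This holds just after $\tau$. By (6.3), the sources before $\tau$ contribute at most $CN^3(r\lambda)^{-1/2}\le C/(N\lambda)$ to (6.1). While the claim holds, Lemma 2.3 and (6.2) control the later sources. Thus
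$$\lambda(t)\|\nabla c(t)\|_\infty\lesssim N^{-1}+m\log N .$$
The right side tends to $0$ as $N\to\infty$, so the claim follows by continuity.

**A logarithmic bound on average.** Let $h=\ell^4/r^2$ and $t\ge\tau+2\ell^2$. By the $L^2$ bound in Lemma 2.3, the sources with $s\le h$ contribute $\lesssim(1+m\ell^{-2})\sqrt h\lesssim g$ to (6.1). Hence
$$\|\nabla c(t)\|_\infty\lesssim g+\int_{\sigma<t}\frac{d\mu'}{h+t-\sigma}.$$
Integrate this in $t$, and use the polynomial bound on $[\tau,\tau+2\ell^2]$. Since $r^2/h=N^{32}$, we obtain
$$\int_{t_2}^{t_3}\|\nabla c\|_\infty\,dt\lesssim r^2g\log N .$$

Identity (5.6), with the cutoff $\zeta$ above, now gives $\int_{t_2}^{t_3}\int_\Gamma f\zeta\lesssim m\,r^2g\log N$. Adding the sources with $|y|\ge r/2$ by (6.1), we find
$$r^2g=r^2\big(g(t_3)-g(t_2)\big)\le\mu\{t_2<\sigma\le t_3\}\lesssim(m\log N+m_*)\,r^2g .$$
This is impossible for small $m_*$ and large $N$. ∎

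## 7. Proof of Theorem 2 and Corollary 3

**Proposition 7.1.** *Hypothesis (H) holds whenever $T\le\varepsilon^2$ and $T<T_{\max}$.*

*Proof.* Since $F$ is continuous, the quantity $\sup_{I\subset[0,T]}|I|^{-3/8}\int_IF$ is continuous in $T$ and tends to $0$ with $T$. Suppose that it reaches $1$, and let $T$ be the first such time. Then (H) holds on $[0,T]$, with equality for some interval $[T-r_*^2,T]$, where $0<r_*\le\varepsilon$. We use the notation of Section 5 for this $T$.

Let $t'<t''<t'''$ be the times at which $r$ equals $r_*/2$, $r_*/4$ and $r_*/8$. By (H),
$$\int_{T-r_*^2}^{t'}F\ge(1-2^{-3/4})\,r_*^{3/4}.$$
By Lemma 4.1 and (4.3), the part with $|y|\ge r_*$ is $O(m_*r_*^{3/4})$. Hence
$$\mu_{t'}\{\Lambda\le\sqrt2\,r_*\}\ge r_*^{3/4}/3 .$$
With (4.3), this shows that $t''$ is active. It also shows that
$$n\ge N_*:=r_*^{-1/4}/48\qquad\text{on }[t',t'''].$$

Put $L=\log(1/r_*)$ and $N_1=L^{1000}\ge N_0$. For small $\varepsilon$ we have $N_*>3N_1$. On the other hand,
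$$n(0)=\frac{\sqrt T\,\varepsilon N_0}{\varepsilon^2+T}\le\frac{N_0}2.$$
Let $t_1$ be the last time before $t'$ at which $n=N_1$. Since $g(t')>3g(t_1)$, there are times $t_1<t_2<t_3<t'$ with $g(t_2)=2g(t_1)$ and $g(t_3)=3g(t_1)$. The inequality $n(t_3)\ge n(t_1)$ gives $r(t_3)\ge r(t_1)/3$.

Proposition 6.1 now provides an active time $t_0\in[t_2,t_3]$ at which $V$ has mass at least $m=(\log N_1)^{-2}$ in $\{|X|\le r(t_0)\}$.

Apply Proposition 5.1(a) on $[t_0,t'']$ with $N=N_1$. Its hypotheses hold because $n\ge N_1$ there and $P=L^{10/3}$. It shows that $V(t'')$ has mass at least $m/2$ in $\{|X|\le r(t'')\}$.

Next apply Proposition 5.1(b) on $[t'',t''']$, with $N=N_*$ and mass $m/2$. It gives
$$C_0\ge\frac m2\log N_*\gtrsim\frac L{(\log L)^2}.$$
Since $L\ge\log(1/\varepsilon)$, this is false for small $\varepsilon$. ∎

**Proof of Theorem 2.** Take the data of Section 4, and suppose that $T_{\max}>\varepsilon^2$. Put $T=\varepsilon^2$. By Proposition 7.1, (H) holds.

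We have $r(0)=\varepsilon$ and $g(0)=N_0/(2\varepsilon)$, and the atom of $\mu$ makes the time $0$ active. Also $n\ge N_0/4$ on $[0,\frac34\varepsilon^2]$, and $V_0$ has mass at least $m_0/2$ in $\{|X|\le\varepsilon\}$.

Proposition 5.1(b) therefore applies with $N=N_0/4$, for which $P\asymp(\log\frac1\varepsilon)^{10/3}$. It gives
$$\frac{m_0}2\log\frac{N_0}4\le C_0.$$
For a large universal $C_*$, this contradicts $m_0\log\log(1/\varepsilon)\ge C_*$. ∎

**Proof of Corollary 3.** For statement 1, take $m_0=\min(M,m_*)$ and $\bar u=0$. Let $\bar V$ be axisymmetric, compactly supported in $\Omega$, and of mass $M-m_0$.

For statement 2, take $m_0$ small and then $\varepsilon$ small.

In statement 3, the lower bound is Theorem 1. For the upper bound, take $(\bar V,\bar u)=(0,0)$ and define $\varepsilon$ by $C_*(\log\frac1\varepsilon)^{1000}=B$. Then Theorem 2 applies with $m_0=C_*/\log\log(1/\varepsilon)\lesssim1/\log B$. ∎

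## References

**[AR]** K. Anguige and M. Röger, *Global existence for a bulk/surface model for active-transport-induced polarisation in biological cells*, J. Math. Anal. Appl. 448 (2017). Numbering follows arXiv:1605.09765.

**[C]** I. Chavel, *Eigenvalues in Riemannian Geometry*, Academic Press, 1984.

**[CHMV]** V. Calvez, R. J. Hawkins, N. Meunier and R. Voituriez, *Analysis of a nonlocal model for spontaneous cell polarization*, SIAM J. Appl. Math. 72 (2012); arXiv:1105.4429.

**[HBPV]** R. J. Hawkins, O. Bénichou, M. Piel and R. Voituriez, *Rebuilding cytoskeleton roads: active-transport-induced polarization of cells*, Phys. Rev. E 80 (2009), 040903.

**[L]** G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

**[MS]** N. Meunier and Ph. Souplet, *Convergence, concentration and critical mass phenomena in a model of cell motion with boundary signal production*, arXiv:2303.08654.

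**[W]** M. Winkler, *Finite-time blow-up in the higher-dimensional parabolic–parabolic Keller–Segel system*, J. Math. Pures Appl. 100 (2013), 748–767.
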